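\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Analytic tight surfaces]{Analytic tight surfaces from Boy caps and figure-eight tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tight immersion, total absolute curvature, Boy surface, regular homotopy, harmonic surface}

\begin{document}
\begin{abstract}
Tight real analytic surfaces in three-space have been known only for even Euler characteristic. We construct them for every odd Euler characteristic at most $-3$, so a closed surface has a tight analytic immersion exactly when it has a tight smooth one. The construction reaches every regular homotopy class not excluded by known obstructions, apart from the twisted surface of genus two.
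\end{abstract}
\maketitle

\section{Introduction}

Around 1960 Kuiper asked which closed connected surfaces $M$ can be immersed in $\R^3$ with the least total absolute curvature that their topology allows,
\begin{equation}\label{tight}
\int_M|K|\,dA=2\pi(4-\chi(M)).
\end{equation}
Such immersions are called \emph{tight}. He excluded the projective plane and the Klein bottle, and he found smooth examples for all other surfaces except the one with $\chi=-1$ \cite{K60,K61}. Haab excluded that surface thirty years later \cite{Haab}. Analytic examples are harder to find, since the usual way of adding a handle needs planar pieces. Banchoff and Kuiper found them for all orientable surfaces \cite{BK}, and Kuiper for nonorientable surfaces with even $\chi\le-2$ \cite{K83}. The case of odd $\chi$ was left open; see the surveys \cite{BKu,Chen}.

One can also prescribe the regular homotopy class. Up to diffeomorphisms of $M$, it is determined by the Brown invariant $\beta\in\Z/8$ \cite{P85}. An orientable immersed surface is either standard ($\beta=0$) or twisted ($\beta=4$). Pinkall \cite{P86} showed that the twisted torus cannot be tight, and he gave tight examples in all but finitely many classes. Cervone corrected one of these and built polyhedral examples in the missing classes, except the twisted surface of genus two, where he conjectured that none exists \cite{C96,C01}. Polyhedral examples do not by themselves decide the smooth problem: the surface with $\chi=-1$ has a tight polyhedral immersion \cite{C00}, in contrast to Haab's theorem.

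We treat both questions together.

\begin{theorem}
Let $f:M\to\R^3$ be a smooth immersion of a closed connected surface. Suppose that $M$ is nonorientable with $\chi(M)\le-2$, or orientable of genus at least $3$, or orientable with $\beta(f)=0$. Then $f$ is regularly homotopic to a tight real analytic immersion whose image lies in an algebraic surface.
\end{theorem}

With the obstructions of Kuiper and Haab, this settles the analytic existence problem. \emph{The only closed connected surfaces without a tight analytic immersion in $\R^3$ are the projective plane, the Klein bottle and the surface with $\chi=-1$.} It also settles Pinkall's problem, for smooth and for analytic immersions, in every case but one. We do not decide the twisted surface of genus two.

Our building blocks are explicit harmonic surfaces. These never have positive curvature, so the main task is to check that they are immersed. Harmonic surfaces with catenoidal and horn-shaped ends are studied in \cite{AL,CLW}.

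We first define bridges, the negatively curved inner parts of our surfaces. We then build twisted bridges from figure-eight tubes, insert a Boy cap to make $\chi$ odd, add handles, and close the surface. The main text gives the formulas and statements, and the Appendices contain the proofs.

\section{Bridges}

We write points of $\R^3=\C\times\R$ as $(w,z)$. Call a smooth immersion \emph{strictly saddle} if every point $p$ has a neighborhood on which
\begin{equation}\label{saddle}
K\le-c\,\operatorname{dist}(p,\cdot)^N
\end{equation}
for some $c>0$ and some integer $N\ge0$. Then $K<0$ outside a discrete set. Nonplanar harmonic immersions are strictly saddle (Appendix A). A \emph{monkey saddle} is a point near which the surface is, in suitable affine coordinates, a graph $z=\im w^3+O(|w|^4)$.

A \emph{bridge} is a strictly saddle immersion of a compact connected surface with two boundary circles, whose collars are embedded as surfaces of revolution $|w|=r(z)$ with $r''>0$. One boundary circle must be the upper edge of its collar, and the other the lower edge. The simplest bridge is the catenoid
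\[
B_0:\qquad |w|=\cosh z,\quad |z|\le3 .
\]
An orientable bridge is \emph{even} if some unit normal field points away from the axis on both collars. Otherwise it is \emph{odd}. The invariant $\beta(B)$ of a bridge is that of the closed surface obtained by capping both collars with discs. Thus $B_0$ is even and $\beta(B_0)=0$. The properties of $\beta$ that we use are stated in Appendix C.

\section{Figure-eight tubes}

Put $\mu=1+i$ and consider the harmonic pair of pants
\begin{equation}\label{pants}
w=u+\mu\log\left|\frac{u-1}{u+1}\right|,\qquad z=\log|u^2-1|+1-2\log2,
\end{equation}
where $u\in\C\setminus\{\pm1\}$. It is immersed, and $u\mapsto-u$ acts on it as the half-turn $H(w,z)=(-w,z)$. The end $u=\infty$ opens upwards like a catenoid. The ends $u=\pm1$ are horns with figure-eight sections, running down the skew lines $w=\pm(\mu z-i)$.

For large $L$ take the real basis $e_1=i$, $e_2=i+L\mu$ of $\C$. Let $A$ be the real linear map exchanging $e_1$ and $e_2$. Since $A\mu=-\mu$, the affine involution
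\[
\sigma(w,z)=(Aw,-L-z)
\]
preserves both skew lines. It carries \eqref{pants} to a second pair of pants, whose horns run up the same lines.

For $\epsilon=\pm1$ define a harmonic tube $T_\epsilon$, with parameters $(z,s)$, by
\begin{equation}\label{tube}
\begin{split}
w=\mu z-i&+\left(\alpha a\cos s-\epsilon\kappa_Lb^2\sin2s\right)e_1\\
&+\left(\epsilon\alpha b\cos s+\kappa_La^2\sin2s\right)e_2,
\end{split}
\end{equation}
where
\[
a=e^z,\quad b=e^{-L-z},\quad \alpha=2\sqrt2/e,\quad \kappa=e^{-2},\quad \kappa_L=\kappa/L .
\]
We join the two pairs of pants by $T_{\epsilon_1}$ along the first line and by $H(T_{\epsilon_2})$ along the second. After truncating the two large ends and making them round, we obtain a surface $B_{\epsilon_1\epsilon_2}$.

\begin{proposition}\label{eight}
For large $L$ this can be done so that each $B_{\epsilon_1\epsilon_2}$ is a bridge with $\chi=-2$ containing a monkey saddle. The bridge $B_{+-}$ is nonorientable, with $\beta=2$ or $\beta=-2$. The bridge $B_{--}$ is orientable and odd, with $\beta=4$.
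\end{proposition}

The gluing is carried out in Appendix B, and the invariants are computed in Appendix C.

\section{The Boy cap}

For small $\delta>0$ consider the harmonic map
\begin{equation}\label{boy}
w=e^{i\phi}\sinh t+\delta e^{-2i\phi}\cosh2t,\qquad z=\sinh3t\,\sin3\phi .
\end{equation}
It is invariant under $(t,\phi)\mapsto(-t,\phi+\pi)$, so it is defined on a M\"obius band. It has two useful limits. If we put $t=\delta h$, divide $w$ by $\delta$ and $z$ by $3\delta$, and let $\delta\to0$, we get
\[
(he^{i\phi}+e^{-2i\phi},\ h\sin3\phi).
\]
Up to a rotation, this is the ruled Boy surface of A.~and W.~Bednorz \cite{BB}. If instead $t$ is large and fixed and $\delta\to0$, the surface is close, after rescaling, to the graph $z=4\im w^3$. The band can therefore take the place of a monkey saddle.

\begin{proposition}\label{cap}
If a bridge has an interior monkey saddle, a small disc around it can be replaced by a M\"obius band so that the result is a bridge. This lowers $\chi$ by $1$ and changes $\beta$ by $+1$ or $-1$. Either sign can be prescribed.
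\end{proposition}

The proof is in Appendix D. Replacing a saddle is also a step in Cervone's constructions of tight surfaces in flat space forms \cite{Ctalk}.

\section{Handles}

Kuiper added a handle by running a tube between two planar pieces. We need a version that preserves \eqref{saddle} and allows a whole bridge to serve as the tube. A \emph{chord} of a bridge is a segment of positive length which joins two interior points with $K<0$ and is transverse to the surface at both. It may cross the surface elsewhere. A chord of an orientable bridge is \emph{direct} if it leaves the surface on the same side at its two ends, and \emph{crossed} otherwise.

\begin{proposition}\label{handle}
Let $B$ and $B'$ be bridges, and choose a chord of $B$. There is a bridge $B*B'$ obtained by removing discs around the ends of the chord and gluing in a thin copy of $B'$. It satisfies
\[
\chi(B*B')=\chi(B)+\chi(B')-2,\qquad\beta(B*B')=\beta(B)+\beta(B').
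\]
It is even exactly when $B$ is even and either $B'$ is even and the chord is direct, or $B'$ is odd and the chord is crossed.
\end{proposition}

See Appendix E. Every bridge has a chord, namely a diameter of a parallel in one of its collars. This chord is direct when the bridge is orientable.

The catenoid also has a crossed chord. The equation $\cosh z=2z$ has two simple roots $0<z_1<z_2<3$. The segment $w=2z$, $-z_1\le z\le z_2$, leaves $B_0$ into the region $|w|<\cosh z$ at its lower end, and into $|w|>\cosh z$ at its upper end.

\section{Closing the surface}

The two collars of a bridge can be prolonged, with $K<0$, until they merge with the inner half of a large torus of revolution
\begin{equation}\label{torus}
(|w|-R)^2+z^2=d^2
\end{equation}
near its top and bottom circles. Adding the outer half of the torus gives a closed surface. Its positive curvature has integral $4\pi$, which is equivalent to \eqref{tight} by the Gauss--Bonnet theorem.

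An arbitrary analytic approximation would destroy tightness. It is enough, however, to keep the surface tangent to the planes $z=\pm d$ along two curves and to preserve finitely many jets (Appendix F).

\begin{proposition}\label{close}
Every bridge $B$ extends to a smooth tight immersion of a closed surface $M$ with $\chi(M)=\chi(B)$ and Brown invariant $\beta(B)$. The surface $M$ is orientable exactly when $B$ is even. For any realization of $M$ as a nonsingular real algebraic set, this immersion is regularly homotopic to a tight immersion that is analytic and semialgebraic.
\end{proposition}

\section{Summary}

Table \ref{tab} lists the closed surfaces obtained from Propositions \ref{eight}--\ref{close}. Taking a mirror image changes the sign of $\beta$.

\begin{table}[ht]
\begin{tabular}{|l|c|c|l|}
\hline
closed surface&$\chi$&$\beta$&bridge\\
\hline
orientable&$0$&$0$&$B_0$\\
orientable&$-4$&$4$&$B_0*B_{--}$, crossed chord\\
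\hline
nonorientable&$-2$&$0$&$B_0*B_0$, crossed chord\\
nonorientable&$-2$&$\pm2$&$B_{+-}$ and its mirror image\\
nonorientable&$-2$&$4$&$B_{--}$\\
nonorientable&$-3$&$\pm1,\pm3$&$B_{+-}$ or its mirror image, with a Boy cap\\
\hline
\end{tabular}
\medskip
\caption{The starting examples.}\label{tab}
\end{table}

Replacing $B$ by $B*B_0$ along a diameter of a collar lowers $\chi$ by $2$. It changes neither $\beta$ nor the orientability of the closed surface. We always have $\beta\equiv\chi\pmod2$, and $\beta\in\{0,4\}$ for orientable surfaces. So the table generates every pair $(M,\beta)$ allowed in the Theorem, except the sphere. For the sphere, any $C^2$-close polynomial approximation of a round embedding is convex and hence tight.

By Pinkall's classification, the given immersion $f$ is regularly homotopic to a reparametrization of one of these smooth examples. Realize $M$ as a nonsingular real algebraic set, using the Nash--Tognoli theorem \cite{BCR}, and apply Proposition \ref{close}. The image of the resulting immersion is semialgebraic of dimension two, so it lies in an algebraic surface. This proves the Theorem.

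\appendix

\section{Curvature and gluing}

Projective transformations multiply the second fundamental form $\mathrm{II}$ by a nonvanishing function. They therefore preserve \eqref{saddle}.

\subsection*{Harmonic immersions}
Let $X$ be a nonplanar immersion of a connected surface, harmonic in local complex coordinates $\zeta$. Then $\mathrm{II}_{11}+\mathrm{II}_{22}=0$, so $K\le0$, with equality only where $\mathrm{II}=0$.

At such a point the height over the tangent plane is a nonzero harmonic function with leading term $\im(c\zeta^n)$, where $n\ge3$. The projection to the tangent plane is a real linear isomorphism in $\zeta$, up to $O(|\zeta|^2)$. In suitable affine coordinates the surface is thus an analytic graph $z=\im w^n+O(|w|^{n+1})$. Its Hessian determinant is
\[
-n^2(n-1)^2|w|^{2n-4}\,(1+O(|w|)),
\]
which gives \eqref{saddle}. If some coefficient of $\mathrm{II}$ has nonzero differential at the point, then $n=3$ and the point is a monkey saddle.

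\subsection*{Interpolation}
Fix an immersion $Z$ of a compact annulus with $K<0$. Fix also a cut-off function $\tau$, equal to $0$ near one boundary circle and to $1$ near the other. If $X$ and $Y$ are sufficiently $C^2$-close to $Z$, then so is $\tau X+(1-\tau)Y$, which is therefore an immersion with $K<0$. This operation commutes with affine maps. So it suffices that $X$ and $Y$ be close to $Z$ after a common affine rescaling. In that case we say that we \emph{interpolate} between $X$ and $Y$.

\subsection*{Convex tubes}
A tube whose horizontal sections are convex curves of positive curvature is described by their support function $h(\theta,z)$:
\[
X=\big((h+ih_\theta)e^{i\theta},z\big),\qquad h+h_{\theta\theta}>0 .
\]
With respect to the outer normal $(e^{i\theta},-h_z)$, the second fundamental form is diagonal, with entries $-(h+h_{\theta\theta})$ and $h_{zz}$. So the tube is immersed with $K<0$ when
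\begin{equation}\label{convex}
h+h_{\theta\theta}>0,\qquad h_{zz}>0 .
\end{equation}

Such a tube can be made round near one end. Suppose that $0\le z\le3$. Take a cut-off $\tau(z)$ equal to $1$ on $[0,1]$ and to $0$ on $[2,3]$. Take a smooth convex $r\ge0$ which vanishes near $0$ and has $r,r''>0$ on $[1,3]$. For large $\Lambda$ the function $\tau h+\Lambda r$ satisfies \eqref{convex}. It equals $h$ near $z=0$ and is independent of $\theta$ for $z\ge2$. This rounding preserves invariance under the half-turn $H$.

\section{Construction of the figure-eight bridges}

\subsection*{The pants are immersed}
Suppose that the differential of \eqref{pants} annihilates $\xi\in\C\setminus\{0\}$. Since
\begin{equation}\label{dw}
dw(\xi)=\xi+\mu\re\left(\frac{\xi}{u-1}-\frac{\xi}{u+1}\right),
\end{equation}
the vector $\xi$ is a real multiple of $\mu$, and we may take $\xi=\mu$. The equations $dw(\mu)=dz(\mu)=0$ become
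\[
\re\frac{\mu}{u-1}=-\frac12,\qquad\re\frac{\mu}{u+1}=\frac12 .
\]
For $u=x+iy$ they read $x^2+y^2+2y=1$ and $x^2+y^2-2y=1$. Their only common solutions are the punctures $u=\pm1$.

\subsection*{The large end}
As $\rho\to\infty$, the maps $(w(\rho u)/\rho,\ z(\rho u)-2\log\rho)$ converge smoothly on compact subsets of $\C\setminus\{0\}$ to $(u,2\log|u|)$. This is the convex tube $h=e^{z/2}$. So a distant part of the end satisfies \eqref{convex} and $h_z>0$, and the Jacobian of $u\mapsto w$ is positive on it. We truncate the pants there.

\subsection*{The horns}
Near $u=1$ use the coordinate $v=u^2-1$. Then
\begin{align*}
w-(\mu z-i)&=u-1-2\mu\log\left|\frac{u+1}2\right|\\
&=\frac v2-\frac{v^2}8-\mu\re\left(\frac v2-\frac{3v^2}{16}\right)+O(|v|^3).
\end{align*}
The real part is $\re v^2/16+O(|v|^3)$, and the imaginary part is $(\im v-\re v)/2+O(|v|^2)$. Write $v=4e^{z-1}e^{i(s+3\pi/4)}$. We get
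\begin{equation}\label{horn}
\begin{aligned}
\im(w-\mu z+i)&=\alpha e^z\cos s+O(e^{2z}),\\
\re(w-\mu z+i)&=\kappa e^{2z}\sin2s+O(e^{3z}).
\end{aligned}
\end{equation}
The remainders are convergent power series in $v$ and $\bar v$, so the same estimates hold for their derivatives in $z$ and $s$.

Put $z=-D+t$ with $0\le t\le1$, and divide the two lines of \eqref{horn} by $\alpha e^{-D}$ and $\kappa e^{-2D}$. This is an affine rescaling. As $D\to\infty$ the rescaled horn converges in $C^2$ to the harmonic immersion
\[
Z=(e^t\cos s,\ e^{2t}\sin2s,\ t).
\]
Here
\begin{align*}
\det(Z_t,Z_s,Z_{tt})&=-2e^{3t}\cos s\,(1+2\sin^2s),\\
\det(Z_t,Z_s,Z_{ts})&=-2e^{3t}\sin s\cos2s .
\end{align*}
These have no common zero, so $Z$ has $K<0$.

\subsection*{The tubes}
Each horizontal section of \eqref{tube} is an affine image of the immersed figure eight $(\cos s,\sin2s)$. In the basis $e_1,e_2$ the affine map has determinant $\alpha\kappa_L(a^3+b^3)>0$. So $T_\epsilon$ is a nonplanar harmonic immersion. The involution $\sigma$ exchanges $a$ with $b$ and $e_1$ with $e_2$. Substitution shows that it preserves $T_\epsilon$ and acts on its parameters by
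\begin{equation}\label{action}
(z,s)\mapsto
\begin{cases}(-L-z,\,-s),&\epsilon=+1,\\(-L-z,\,s+\pi),&\epsilon=-1.\end{cases}
\end{equation}

As $L\to\infty$, the tube converges smoothly on every fixed bounded range of $z$ to
\[
w=\mu z-i+i\alpha e^z\cos s+\mu\kappa e^{2z}\sin2s .
\]
This limit also satisfies \eqref{horn}. Choose first $D$ and then $L$ large. We can then interpolate on $-D\le z\le-D+1$ between the horn above and the tube below. The other three junctions are obtained from junctions of this kind by applying $H$ and $\sigma$, which commute. Rounding the two large ends as in Appendix A gives a bridge. It consists of two pairs of pants and two annuli, so $\chi=-2$.

\subsection*{A monkey saddle}
The formula \eqref{tube} is unchanged on $-L+D\le z\le-D$. The curve $s=\pi/2$ is a straight line, and $\mathrm{II}_{zz}=\mathrm{II}_{ss}=0$ along it. Up to a nonvanishing factor, the remaining coefficient there is
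\[
\det\nolimits_{e_1,e_2}(w_s,w_{sz})=2\alpha\kappa_L(a^3-b^3)-\epsilon\left(2\alpha^2ab+16\kappa_L^2a^2b^2\right).
\]
Since $ab=e^{-L}$ is constant, this function has positive derivative in $z$. For large $L$ it is positive at $z=-D$ and negative at $z=-L+D$. It has a simple zero between them, which is a monkey saddle by Appendix A.

\section{Regular homotopy classes}

We use the following facts from \cite{P85}. An immersion of a closed connected surface $M$ defines a function $q:H_1(M;\Z/2)\to\Z/4$ with
\[
q(x+y)=q(x)+q(y)+2\,x\cdot y .
\]
On a simple closed curve, $q$ counts modulo $4$ the half-twists of a thin band around it, after the band has been perturbed to be embedded. This number is odd for a one-sided curve, and it changes sign under reflection. For a two-sided curve with unit tangent $T$ and surface normal $\nu$, it is $2$ if the loop of frames $(T,\nu\times T,\nu)$ is contractible in $SO(3)$, and $0$ otherwise. In particular, a transverse plane section has $q=0$ or $q=2$ according as its turning number is odd or even.

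The Brown invariant is defined by
\[
\sum_xi^{q(x)}=|H_1(M;\Z/2)|^{1/2}\,e^{\pi i\beta/4}.
\]
It is additive under orthogonal sums, and it equals $\pm1$ for the rank one form with $q=\pm1$. It satisfies $\beta\equiv\chi(M)\pmod 2$, and $\beta\in\{0,4\}$ if $M$ is orientable. Pinkall's classification states that two immersions of $M$ have the same $\beta$ if and only if one is regularly homotopic to the other composed with a diffeomorphism of $M$.

\subsection*{Convex necks}
Let $x$ be the class of a nonseparating convex plane section, so that $q(x)=0$. Choose $y$ with $x\cdot y=1$. The span of $x$ and $y$ is an orthogonal summand with Gauss sum $1+1+i^{q(y)}-i^{q(y)}=2$. Its complement is isomorphic to $x^\perp/x$. Hence cutting along such a section and capping with two discs does not change $\beta$.

\subsection*{The bridge $B_{+-}$}
Orient both pairs of pants by the parameter $u$. By \eqref{action}, these orientations extend compatibly across a tube when $\epsilon=+1$, and they do not when $\epsilon=-1$. So the capped $B_{+-}$ is a Klein bottle and the capped $B_{--}$ is a torus. In both, a section $m$ of the first tube is a figure eight, so $q(m)=2$.

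In $B_{+-}$ let $l$ be a simple closed curve passing once through each tube. It is one-sided and $l\cdot m=1$. The classes $l$ and $l+m$ form an orthogonal basis, and $q(l+m)=q(l)+2+2=q(l)$. Hence $\beta=\pm2$.

\subsection*{The bridge $B_{--}$}
Orient the upper pants by $u$. The Jacobian of $w$ is positive on the large end. At $u=0$ we have $dz=0$, and the Jacobian is $-1$ by \eqref{dw}. On the lower pants the orientation is opposite to that of $u$, and $\det A=-1$, so the Jacobian has the same two signs.

Thus the normal has positive vertical component on both large ends. The sections grow with $z$ on the upper end and with $-z$ on the lower one. So the normal points inwards on the first and outwards on the second, and the bridge is odd. At both points $u=0$ the unit normal is $(0,-1)\in\C\times\R$.

The half-turn $H$ acts on $B_{--}$, preserves its orientation, and fixes these two points. Join them by a smooth arc which follows the positive real $u$-axis in each pair of pants and passes through the first tube. This arc and its image under $H$ form a smooth simple closed curve $l$ with $l\cdot m=1$.

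Let $F(t)\in SO(3)$, $0\le t\le1$, be the frame along the arc. Along the other half of $l$ the tangent is reversed, so the frames are $HF(t)H^{-1}$, traversed backwards, with $H=\operatorname{diag}(-1,-1,1)$. Lift $F$ to a path $\tilde F$ of unit quaternions, and lift $H$ to $\mathbf k$. Both $F(0)$ and $F(1)$ reverse the third axis, so $\tilde F(0)$ and $\tilde F(1)$ anticommute with $\mathbf k$. Hence $-\mathbf k\tilde F\mathbf k^{-1}$ is a lift of $HFH^{-1}$ with the same endpoints as $\tilde F$. The loop of frames lifts to a closed loop, so $q(l)=2$.

Then $q(l+m)=2$ as well, the Gauss sum is $1-3=-2$, and $\beta=4$. This completes the proof of Proposition \ref{eight}.

\section{Inserting the Boy cap}

Fix $t_0>0$. We first show that \eqref{boy} is an immersion on $|t|\le t_0$ for small $\delta$. As in \cite[Appendix A]{BB}, we locate the curve where the horizontal projection is singular and check the height function along it. Put $C=\cos3\phi$ and $S=\sin3\phi$. Then
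\begin{align*}
e^{-i\phi}w_t&=\cosh t+2\delta(C-iS)\sinh2t,\\
e^{-i\phi}w_\phi&=i\big(\sinh t-2\delta(C-iS)\cosh2t\big),
\end{align*}
and the Jacobian of $w$ is
\[
\im(\bar w_tw_\phi)=\cosh t\,\big[(1-8\delta^2\cosh2t)\sinh t-2\delta C\big].
\]
It can vanish only where $t=2\delta C+O(\delta^3)$. At such points
\begin{align*}
e^{-i\phi}w_t&=1+O(\delta^2),&z_t&=3S+O(\delta^2),\\
e^{-i\phi}w_\phi&=-2\delta S+O(\delta^3),&z_\phi&=18\delta C^2+O(\delta^3).
\end{align*}
The covectors $\re(e^{-i\phi}dw)$ and $dz$ have determinant $\delta(18C^2+6S^2)+O(\delta^3)>0$. So \eqref{boy} is an immersion, and it is strictly saddle by Appendix A.

For $\delta=0$ and $t>0$, the map \eqref{boy} is the graph
\[
z=4\im w^3+3|w|^{-2}\im w^3 .
\]
Consider the annulus $\rho\le\sinh t\le2\rho$ and rescale by $(w/\rho,\ z/(4\rho^3))$. If first $\rho$ is large and then $\delta$ is small, the rescaled surface is $C^2$-close to the graph of $\im w^3$ over $1\le|w|\le2$. That graph has $K<0$, so we can interpolate. We obtain a strictly saddle M\"obius band that agrees with $z=\im w^3$ near its boundary.

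At the given monkey saddle, the rescalings $(w/\eta,\ z/\eta^3)$ converge to the same graph as $\eta\to0$. By interpolation we may assume that the surface equals this graph on a small disc. We replace a smaller disc by a copy of the M\"obius band, scaled by a map of the same form.

This adds an orthogonal summand of rank one to $q$, so $\beta$ changes by $\pm1$. The reflection $w\mapsto e^{i\pi/3}\bar w$ preserves the graph of $\im w^3$ and reverses the sign of the summand. This proves Proposition \ref{cap}.

\section{Attaching a bridge along a chord}

Let $P$ and $Q$ be the ends of the chord. Let $\ell_0$ and $\ell_1$ be affine functions vanishing on the tangent planes at $P$ and $Q$, with $\ell_0(Q)=\ell_1(P)=1$. Let $W$ be an affine map onto $\C$ vanishing on the line $PQ$. Since $\ell_0+\ell_1=1$ on that line,
\[
(w,z)=\frac{(W,\ell_0)}{\ell_0+\ell_1}
\]
is a projective coordinate system near the chord. We choose $W$ so that it is positively oriented. The chord becomes $w=0$, $0\le z\le1$, and the tangent planes become $z=0$ and $z=1$. All changes below take place in an arbitrarily small neighborhood of the chord.

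Near $P$ the surface is a graph $z=\re\omega^2+O(|\omega|^3)$, for a suitable real linear coordinate $\omega$ on the $w$-plane. By interpolation, assume that $z=\re\omega^2$ on a small disc $|\omega|\le2\rho$. Replace this disc by the graph
\[
z=\re\omega^2-\lambda\,\tau(|\omega|/\rho)\log(|\omega|/\rho),\qquad0<|\omega|\le2\rho,
\]
where $\tau=1$ on $[0,1]$ and $\tau=0$ near $2$. For small $\lambda>0$ it has $K<0$ on $\rho\le|\omega|\le2\rho$. It is harmonic on $|\omega|<\rho$, so it is strictly saddle.

Put $\omega=\lambda\omega'$ and $z=\lambda z'+\lambda\log(\rho/\lambda)$. On $1\le|\omega'|\le2$ the graph is $z'=\lambda\re\omega'^2-\log|\omega'|$. For small $\lambda$ we can interpolate between it and $z'=-\log|\omega'|$. This happens at heights $z$ that tend to $0$ with $\lambda$. So for $z\ge1/8$ the surface is now the convex tube with support function
\[
k(z)n(\theta),\qquad k(z)=\rho e^{-z/\lambda},
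\]
where $n>0$ is the support function of the ellipse $|\omega|=1$.

If $\lambda<1/12$, the tangent to the graph of $k$ at $z=1/6$ reaches zero before $z=1/4$. We can therefore change $k$ smoothly on $z>1/6$ so that $k,k''>0$ for $z<1/4$ and $k=0$ for $z\ge1/4$.

Compress $B'$ vertically into the slab $1/3<z<2/3$. Prolong its collars to the heights $0$ and $1$ as surfaces $|w|=r(z)$ with $r,r''>0$, and then multiply $w$ by a small $\eta>0$. On $1/8\le z\le1/3$, join the lower collar to the tube coming from $P$ by
\[
h(\theta,z)=k(z)n(\theta)+\eta\,\tau_1(z)r(z),
\]
where the cut-off $\tau_1$ is $0$ near $1/8$ and $1$ on $[1/6,1/3]$. The inequality $h+h_{\theta\theta}>0$ holds throughout. We have $h_{zz}\ge\eta r''>0$ on $[1/6,1/3]$, and $h_{zz}>0$ on $[1/8,1/6]$ for small $\eta$. So \eqref{convex} holds. The same construction at $Q$ completes the bridge $B*B'$.

The formula for $\chi$ is immediate. Cutting one of the two new convex necks and capping gives the connected sum of the capped bridges, so $\beta$ is additive by Appendix C. Finally, at each end of the chord, the normal on the side where the chord leaves continues to the outer normal of the new tube. This gives the rule for evenness and proves Proposition \ref{handle}.

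\section{Closing and analytic approximation}

\subsection*{The smooth surface}
Prolong the upper collar, keeping $r,r''>0$, to a height $z_0$ at which $r'>0$. Prolong the lower collar in the same way until $r'<0$. Choose $d$ larger than the absolute values of both final heights. The inner half of \eqref{torus} has profile $p(z)=R-\sqrt{d^2-z^2}$. For $R$ large, and then $z_*<d$ close to $d$,
\[
r'(z_0)<\frac{p(z_*)-r(z_0)}{z_*-z_0}<p'(z_*).
\]
So there is a smooth function with positive second derivative which continues $r$ and equals $p$ from $z_*$ on. Treat the lower collar likewise, and add the outer half of the torus.

We obtain an immersion $f=(w,z)$ of a closed surface $M$, formed from $B$ by adding an annulus. Thus $\chi(M)=\chi(B)$, and $\beta(f)=\beta(B)$ by Appendix C. One normal field of the torus points away from the axis on its whole inner half, so $M$ is orientable exactly when $B$ is even.

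Let $U\subset M$ be the open outer half of the torus, with boundary circles $\Gamma_\pm$ at heights $\pm d$. Then $K>0$ on $U$ and $\int_UK\,dA=4\pi$. On $\Gamma_\pm$ we have $K=0$ and $dK\ne0$. Outside $\overline U$ we have $K<0$, except on a finite set $E$. At the points of $E$ the bound \eqref{saddle} holds with a common exponent $N$.

\subsection*{The analytic surface}
Let $M$ be realized as a nonsingular real algebraic set. Take a smooth function $\varphi$ which is positive on $U$, negative outside $\overline U$, and has $0$ as a regular value. A $C^1$-close polynomial has an ambient isotopic zero set. After composing $f$ with a diffeomorphism isotopic to the identity, we may therefore assume that $\varphi$ is a polynomial.

Choose a polynomial $\psi$ which is positive on $\Gamma_+$ and negative on $\Gamma_-$, and put
\[
g=\frac{d\cdot\psi}{\sqrt{\psi^2+\varphi^2}} .
\]
This function is analytic and semialgebraic on $M$. Along $\Gamma_\pm$, both $g$ and $z$ equal $\pm d$ and have zero differential. Hence $z=g+\varphi^2v$ for a smooth function $v$.

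Approximate $w$ and $v$ in $C^{N+3}(M)$ by polynomials $\tilde w$ and $\tilde v$. A fixed finite-dimensional space of polynomials realizes all $(N+3)$-jets on $E$. After a small correction we may thus assume that these jets are unchanged. Put
\[
\tilde f=(\tilde w,\ g+\varphi^2\tilde v).
\]
If the approximation is close enough, $\tilde f$ is an analytic semialgebraic immersion, and the linear homotopy from $f$ to $\tilde f$ is regular.

We claim that its curvature $\tilde K$ has the same sign as $K$ everywhere. The difference $\tilde K-K$ is small in $C^{N+1}$ and has zero $N$-jet on $E$. By Taylor's formula, \eqref{saddle} persists on fixed neighborhoods of the points of $E$, with $c/2$ in place of $c$. Along $\Gamma_\pm$ the normal of $\tilde f$ is vertical, hence constant, so $\tilde K=0$ there. Since $dK\ne0$ on $\Gamma_\pm$ and $\tilde K$ is $C^1$-close to $K$, the signs agree on a fixed neighborhood of these circles. On the rest of $M$, $|K|$ is bounded away from zero. This proves the claim.

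The Gauss maps of $f$ and $\tilde f$ are close on $\overline U$ and equal on $\partial U$, so they are homotopic relative to $\partial U$. By Stokes' theorem,
\[
\int_{\tilde K>0}\tilde K\,d\tilde A=\int_U\tilde K\,d\tilde A=\int_UK\,dA=4\pi .
\]
The Gauss--Bonnet theorem now gives $\int_M|\tilde K|\,d\tilde A=8\pi-2\pi\chi(M)$. So $\tilde f$ is tight, which proves Proposition \ref{close}.

\end{document}
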